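\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ulim}[1]{#1\text{-}\!\lim}

\title[Convergence in monotone NDS]
{Finite limit fibers and convergence of all motions in monotone
nonautonomous dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider monotone nonautonomous dynamical systems with conditionally
precompact, uniformly stable motions over a Poisson stable base, which
need be neither compact nor minimal. If the order has $n$ components, as
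for a polyhedral cone with $n$ facets, we prove that an $\omega$-limit
set has at most $n!$ points over the initial base point, and that this
bound is attained. In particular, if all solutions of a monotone Bohr
almost periodic differential or difference equation in $\R^n$ are bounded
and uniformly stable, then all of them are asymptotically almost
periodic. No strong monotonicity, smoothness or homogeneity is needed.
Under a separation condition, valid for Lipschitz ODEs and FDEs and for
cooperative parabolic systems, every motion converges to a motion
comparable with the base by character of recurrence.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Suppose that the equation
\begin{equation}\label{eq1}
u'=f(t,u)
\end{equation}
preserves an order, and that its solutions are bounded on $\R_+$ and
uniformly stable. How much of the recurrence of $f$ in $t$ do the
solutions inherit as $t\to+\infty$? For the classical background to this
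question, and for the scalar case, see \cite{Bro,LZ,SS77}.

W. Shen and Y. Yi \cite{SY} proved that linearly stable minimal sets of
smooth, strongly monotone, almost periodic systems are almost
automorphic. Y. Wang and J. Yao \cite{WY} lowered the required smoothness
to $C^1$.

J. Jiang and X.-Q. Zhao \cite{JZ} proved that the $\omega$-limit sets of
a monotone, uniformly stable skew-product semiflow are copies of the
base. They assume that the base is compact and minimal, that compact sets
have infima and suprema, and that ordered entire trajectories separate
componentwise. Results of the same type are due to S. Novo, R. Obaya and
A. M. Sanz \cite{NOS}, and to F. Cao and Y. Fu \cite{CF} for strongly
order-preserving systems.

D. Cheban and Z. Liu \cite{CL} allowed a noncompact Poisson stable base
and assumed no separation. Their main theorem says that the motion
starting at the \emph{infimum} of a fiber of an $\omega$-limit set tends
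to a motion comparable with the base. To get convergence of an arbitrary
motion they need either a strict Lyapunov function or their condition
(C4), that compact subsets of fibers contain their infima and suprema.
Applied to two-point sets, (C4) makes the fibers totally ordered.
D. Cheban went on to treat dissipative \cite{Che17} and symmetric
\cite{Che22} monotone systems.

B. Lemmens and M. Scheutzow \cite{LS}, and M. Akian, S. Gaubert,
B. Lemmens and R. Nussbaum \cite{AGLN}, studied the iterates of one map
which is monotone for a polyhedral cone with $n$ facets. If the map is
also nonexpansive in the supremum norm, or subhomogeneous, then bounded
orbits tend to periodic orbits, and the periods admit bounds exponential
in $n$.

Our aim is to describe \emph{every} motion without (C4), separation or a
nonexpansive metric of this kind. The main result, Theorem~\ref{thA},
says that for an order with $n$ components the fiber of every
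$\omega$-limit set has at most $n!$ points. Infima need not exist, and
the constant $n!$ is optimal. Consequently periodicity,
quasi-periodicity and Bohr almost periodicity pass asymptotically to all
motions, with the frequencies divided by an integer $N\le n!$. To our
knowledge this is new even for almost periodic difference equations in
$\R^n$. The same proof gives Theorem~\ref{thB}: under separation, $N=1$.
This carries the theorem of Jiang and Zhao over to arbitrary Poisson
stable bases and to orders without infima.

The plan of the paper is as follows.

Section~\ref{S2} contains the notation and some facts on limits along
ultrafilters.

In Section~\ref{S3} we identify the fibers of $\omega$-limit sets with
the orbits of a group acting on a retract of the fiber.

In Section~\ref{S4} we determine the recurrence of a motion whose limit
fiber is finite.

Section~\ref{S5} contains the main theorems and examples of their
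sharpness. Two examples show that our assumptions on the base cannot be
relaxed to the ones stated in \cite{CL}.

In Section~\ref{S6} we treat difference equations, ODEs, FDEs and
parabolic systems.

\section{NDS: notation and general facts}\label{S2}

\subsection{Conditional compactness and uniform stability}
Let $\T=\R$ or $\Z$. Let $X$ and $Y$ be metric spaces, with $Y$ complete;
both metrics are denoted by $\rho$. A \emph{nonautonomous dynamical
system} (NDS) consists of a continuous semiflow $(\pi^t)_{t\in\T_+}$ on
$X$, a continuous flow $(\sigma^t)_{t\in\T}$ on $Y$, and a continuous
surjection $h:X\to Y$ with $h\pi^t=\sigma^th$. For $A\subseteq X$ put
$A_q:=A\cap h^{-1}(q)$. We write $\omega_x$ for the $\omega$-limit set of
$x$, $\omega_q(x)$ for its fiber over $q$, and $H(y)$ for the closure of
the trajectory of $y\in Y$. An \emph{entire trajectory over $y$} is a map
$\gamma:\T\to X$ with $h(\gamma(0))=y$ and $\pi^t\gamma(s)=\gamma(t+s)$
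for $t\ge0$, $s\in\T$.

\begin{definition}
A set $A\subseteq X$ is \emph{conditionally precompact} if
$A\cap h^{-1}(Y')$ is relatively compact whenever $Y'\subseteq Y$ is. It
is \emph{uniformly stable} if for each $\varepsilon>0$ there is
$\delta(\varepsilon)>0$ such that $a\in A$, $x\in X_{h(a)}$ and
$\rho(a,x)<\delta(\varepsilon)$ imply $\rho(\pi^ta,\pi^tx)<\varepsilon$
for all $t\ge0$.
\end{definition}

From now on we fix a \emph{Poisson stable} point $y\in Y$. This means
that $\sigma^ty$ accumulates at $y$ both as $t\to+\infty$ and as
$t\to-\infty$. We also assume throughout the following condition of
\cite{CL}, which we need only over $y$.
\begin{enumerate}
\item[(C2)] For every $x\in X_y$ the set $\{\pi^tx:t\ge0\}$ is
conditionally precompact and $\omega_x$ is uniformly stable.
\end{enumerate}

\begin{lemma}\label{l1}
Let $x\in X_y$ and $K=\omega_x$, with modulus of stability $\delta$.
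\begin{enumerate}
\item[(i)] If $z_k\in K$ and $h(z_k)\to q$, then a subsequence of
$\{z_k\}$ converges to a point of $K_q$. In particular $K_q$ is compact.
\item[(ii)] Each point of $K$ lies on an entire trajectory in $K$, and
$\pi^tK_q=K_{\sigma^tq}$ for $t\ge0$.
\item[(iii)] Let $\gamma,\gamma'$ be entire trajectories over the same
point, with $\gamma$ in $K$. If
$\liminf_{s\to-\infty}\rho(\gamma(s),\gamma'(s))<\delta(\varepsilon)$,
then $\rho(\gamma(t),\gamma'(t))<\varepsilon$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $t_k\ge k$ with $\rho(\pi^{t_k}x,z_k)<1/k$ and
$\rho(\sigma^{t_k}y,h(z_k))<1/k$. Then $\sigma^{t_k}y\to q$, so
$\{\pi^{t_k}x\}$ has a convergent subsequence.

(ii) Clearly $\pi^tK\subseteq K$. If $z=\lim\pi^{t_k}x$ with
$t_k\to+\infty$, then $h(\pi^{t_k-t}x)\to\sigma^{-t}h(z)$. Hence
$\{\pi^{t_k-t}x\}$ has a limit point $z'\in K$, and $\pi^tz'=z$. Thus
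$\pi^tK=K$, and both assertions follow.

(iii) Apply uniform stability from a suitable time $s<t$.
\end{proof}

\subsection{Limits along ultrafilters}
Let $\beta\T$ be the compact space of ultrafilters on the discrete set
$\T$. We use three standard facts \cite[Chs.~2--4]{HS}. First, $\beta\T$
has an associative addition such that
\begin{equation}\label{eq2}
\ulim{(p+q)}_t a_t=\ulim{p}_t\ \ulim{q}_s a_{t+s}
\end{equation}
whenever the right side exists. Second, $p\mapsto p+q$ is continuous.
Third, every nonempty closed subsemigroup contains an idempotent (the
Ellis--Numakura lemma).

Let $S^\pm$ consist of the ultrafilters containing all the sets
\[
A_k^\pm:=\{t\in\T:\ \pm t\ge k,\ \rho(\sigma^ty,y)<1/k\},\qquad k\ge1.
\]
The sets $S^\pm$ are closed, and they are nonempty because $y$ is Poisson
stable. By \eqref{eq2}, if $p\in S^+\cup S^-$ and $q\in S^\pm$, then
$p+q\in S^\pm$. We fix idempotents $e_\pm\in S^\pm$.

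Let $x\in X_y$. If $t_k\in A_k^+$, then every subsequence of
$\{\pi^{t_k}x\}$ has a limit point in the compact set $\omega_y(x)$. So
$\sup_{t\in A^+_k}\operatorname{dist}(\pi^tx,\omega_y(x))\to0$, and
\[
px:=\ulim{p}_t\pi^tx\in\omega_y(x)
\]
exists for each $p\in S^+$. Every point $\lim\pi^{t_k}x$ of $\omega_y(x)$
has this form: take a free ultrafilter containing $\{t_k:k\ge1\}$.

Call an entire trajectory $\gamma$ over $y$ a \emph{limit trajectory} if
it lies in $\omega_x$ for some $x\in X_y$. By the same argument and
Lemma~\ref{l1}(i), the limit $(p\gamma)(t):=\ulim{p}_s\gamma(s+t)$ exists
for $p\in S^+\cup S^-$ and defines a limit trajectory in $\omega_x$. By
\eqref{eq2}, $(p+q)x=p(qx)$ and $(p+q)\gamma=p(q\gamma)$.

\section{Structure of the $\omega$-limit sets}\label{S3}

Put
\[
R:=\bigcup_{x\in X_y}\omega_y(x),\qquad G:=\{p|_R:\ p\in S^+\}.
\]
The next theorem is a version of the classical Ellis semigroup argument
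(cf.\ \cite{Bro,LZ,SS77} and \cite[\S\S2--3]{CL}). We prove it because we
need all $\omega$-limit sets at once, together with the continuity of the
map $r$.

\begin{theorem}\label{thS}
\leavevmode
\begin{enumerate}
\item[(i)] $G$ is a group of homeomorphisms of $R$, equicontinuous at
every point.
\item[(ii)] For each $x\in X_y$ there is a unique $r(x)\in R$ with
$\rho(\pi^tx,\pi^tr(x))\to0$ as $t\to+\infty$. The map $r:X_y\to R$ is a
continuous retraction, and $\omega_y(x)=Gr(x)$. In particular the orbits
of $G$ are compact.
\item[(iii)] For each $z\in R$ there is a unique limit trajectory
$\gamma_z$ with $\gamma_z(0)=z$. It lies in $\omega_z$ and is Poisson
stable. Given $z,z'\in R$ and $g\in G$, there are $s_k\to-\infty$ with
$\gamma_z(s_k)\to gz$ and $\gamma_{z'}(s_k)\to gz'$.
\item[(iv)] $\gamma_z(t)=\ulim{e_+}_s\pi^{s+t}z$ for all $z\in R$ and
$t\in\T$.
\end{enumerate}
\end{theorem}

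\begin{proof}
\emph{Step 1: $e_-\gamma=\gamma$ for every limit trajectory $\gamma$.}
Let $\gamma'=e_-\gamma$. Then $e_-\gamma'=\gamma'$, so $\gamma(s)$ and
$\gamma'(s)$ have the same limit $\gamma'(0)$ along $e_-$.
Lemma~\ref{l1}(iii) gives $\gamma=\gamma'$.

\emph{Step 2: limit trajectories with
$\inf_t\rho(\gamma(t),\gamma'(t))=0$ coincide.}
Let $\delta$ be the modulus of an $\omega$-limit set containing $\gamma$.
Given $\varepsilon$, choose $t$ with
$\rho(\gamma(t),\gamma'(t))<\delta(\varepsilon)$. By Step 1 this distance
equals $\ulim{e_-}_s\rho(\gamma(s+t),\gamma'(s+t))$. By
Lemma~\ref{l1}(iii), $\gamma$ and $\gamma'$ are $\varepsilon$-close at
all times. This proves the claim, and with it the uniqueness of
$\gamma_z$. Existence is Lemma~\ref{l1}(ii).

\emph{Step 3: proof of} (i).
By Step 2 each $p\in S^+$ is injective on $R$. Hence every idempotent of
$S^+$ acts on $R$ as the identity. For $p\in S^+$, the closed
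subsemigroup $S^++p$ contains an idempotent $q+p$, so $q|_R$ is a left
inverse of $p|_R$. Thus $G$ is a group. If $z\in\omega_y(x)$ and
$\rho(z,z')<\delta(\varepsilon)$, where $\delta$ is the modulus of
$\omega_x$, then $\rho(pz,pz')\le\varepsilon$ for all $p\in S^+$. This is
the equicontinuity.

\emph{Step 4: proof of} (ii).
Put $r(x):=e_+x$. Since $e_+x=e_+r(x)$, for each $\varepsilon$ there is
$T\ge0$ with $\rho(\pi^Tx,\pi^Tr(x))<\delta(\varepsilon)$. The same
inequality holds with $\pi^Tx'$ in place of $\pi^Tx$ for all $x'\in X_y$
near $x$. As $\pi^Tr(x)\in\omega_x$, we get
\[
\rho(\pi^tx',\pi^tr(x))<\varepsilon\qquad(t\ge T).
\]
For $x'=x$ this gives the convergence. Passing to the limit along $e_+$
gives $\rho(r(x'),r(x))\le\varepsilon$, so $r$ is continuous. Uniqueness
follows from Step 2, and $r|_R$ is the identity by Step 3. Finally
$px=pr(x)$ for all $p\in S^+$, so $\omega_y(x)=Gr(x)$.

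\emph{Step 5: proof of} (iii) \emph{and} (iv).
We have $z=e_+z\in\omega_z$, so $\gamma_z$ lies in $\omega_z$ by
uniqueness. Let $g=p|_R$. Then $p+e_-\in S^-$, and by Step 1
$((p+e_-)\gamma_z)(0)=(p\gamma_z)(0)=gz$ for every $z\in R$. This gives
the sequence $s_k$. Taking $g$ to be the identity gives Poisson stability
in the negative direction. Lastly, $e_+\gamma_z$ is a limit trajectory
through $z$, so it equals $\gamma_z$.
\end{proof}

\section{Poisson stable motions with finite limit fibers}\label{S4}

\subsection{Classes of Poisson stable motions}
We use the terminology of \cite[\S4]{CL}. Let $\gamma$ be an entire
trajectory and $z=\gamma(0)$; for $z\in R$ we always take
$\gamma=\gamma_z$. Let $\mathfrak N_z$ be the set of sequences $\{t_k\}$
with $\gamma(t_k)\to z$, and $\mathfrak M_z$ the set of those for which
$\gamma(t_k)$ converges.

\begin{definition}
The point $z$ is
\begin{enumerate}
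\item[-] \emph{comparable} with $y$ if
$\mathfrak N_y\subseteq\mathfrak N_z$, and \emph{strongly comparable} if
$\mathfrak M_y\subseteq\mathfrak M_z$;
\item[-] \emph{almost recurrent} if for each $\varepsilon>0$ the set
$\{t:\rho(\gamma(t),z)<\varepsilon\}$ of its $\varepsilon$-shifts is
relatively dense;
\item[-] \emph{stationary, periodic, quasi-periodic} or \emph{Bohr almost
periodic} if the function $\gamma$ is so;
\item[-] \emph{Levitan almost periodic} if it is comparable with some
Bohr almost periodic point of some dynamical system;
\item[-] \emph{Birkhoff recurrent} (respectively, \emph{almost
automorphic}) if it is almost recurrent (respectively, Levitan almost
periodic) and $\gamma(\T)$ is relatively compact.
\end{enumerate}
\end{definition}

\begin{remark}
If $z\in R$ and $\gamma_z(t_k)\to z$, then $\pi^l$ maps each limit point
of $\gamma_z(t_k-l)$ to $z$. By uniqueness in Theorem~\ref{thS}(iii),
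that limit point is $\gamma_z(-l)$. So $\gamma_z(t_k+\cdot)\to\gamma_z$
locally uniformly, and the recurrence of $z$ is also that of the function
$\gamma_z$ under translations.
\end{remark}

\subsection{Transfer of recurrence}
In this subsection $z\in R$, $K=\omega_z$ and $N=\#K_y$.

\begin{proposition}\label{p1}
\leavevmode
\begin{enumerate}
\item[(i)] $z$ is comparable with $y$ if and only if $N=1$.
\item[(ii)] If $H(y)$ is compact, so is $K$. If $y$ is almost recurrent,
so is $z$.
\item[(iii)] Let $y$ be almost recurrent and $N<\infty$. Then there is
$\delta_0>0$ such that each $K_q$, $q\in H(y)$, consists of exactly $N$
points at mutual distances at least $\delta_0$. If $N=1$, then $z$ is
strongly comparable with $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) and the compactness in (ii) follow directly from
Lemma~\ref{l1}(i) and the definition of $K_y$.

Let $y$ be almost recurrent and $\varepsilon>0$. For $w\in K_y=Gz$ we
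have $z\in Gw\subseteq\omega_w$. By compactness there are an open set
$V\supseteq K_y$ and $l>0$ such that every point of $V$ comes
$\varepsilon$-close to $z$ within time $l$. By Lemma~\ref{l1}(i) there is
$\eta>0$ with $K_q\subseteq V$ whenever $\rho(q,y)<\eta$. So each
$\eta$-shift of $y$ is followed within time $l$ by an
$\varepsilon$-shift of $z$. This proves (ii).

For (iii), suppose that $\sigma^{s_k}q\to q'$ with $s_k\to-\infty$, and
that $K_q$ contains $m$ points at mutual distances at least
$\varepsilon$. Entire trajectories in $K$ through these points are at
mutual distances at least $\delta(\varepsilon)$ at all negative times. By
Lemma~\ref{l1}(i), $K_{q'}$ contains $m$ points at mutual distances at
least $\delta(\varepsilon)$.

This applies to $q=y$ and any $q'\in H(y)$, since the $\alpha$-limit set
of $y$ is closed, invariant and contains $y$. It also applies to any
$q\in H(y)$ and $q'=y$. Indeed, if the trajectory of $y$ meets the closed
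$\eta$-ball about $y$ in every closed time interval of length $l$, then
so does the trajectory of $q$, by passing to the limit. The two cases
give the assertion about $K_q$. If $N=1$ and $\sigma^{t_k}y\to q$, then
$\gamma_z(t_k)$ tends to the only point of $K_q$ by Lemma~\ref{l1}(i).
\end{proof}

The next statement is essentially the theorem of R. Sacker and G. Sell on
finite extensions \cite{SS74}.

\begin{proposition}\label{p2}
If $y$ is Bohr almost periodic and $N<\infty$, then $z$ is Bohr almost
periodic, and there is a continuous map $\theta:H(y)\to K$ with
$\gamma_z(Nt)=\theta(\sigma^ty)$ for all $t\in\T$.
\end{proposition}

\begin{proof}
The set $H(y)$ is compact and has a compatible invariant metric $d$. The
set $K$ is compact. Since $\pi^t$ maps the $N$ points of $K_q$ onto the
$N$ points of $K_{\sigma^tq}$, it is a homeomorphism of $K$. So $\pi$
extends to a flow on $K$.

Let $\varepsilon<\delta_0/2$ be so small that, on $K$,
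$\rho(w,w')<\varepsilon$ implies $\rho(\pi^tw,\pi^tw')\le\delta_0/2$ for
$|t|\le1$. The compact set of pairs with
$\varepsilon\le\rho(w,w')\le\delta_0/2$ contains no pair lying in one
fiber. Hence $d(h(w),h(w'))\ge\eta$ on this set for some $\eta>0$. Now
let $\rho(w,w')<\varepsilon$ and $d(h(w),h(w'))<\eta$. Since $d$ is
invariant, $\rho(\pi^tw,\pi^tw')<\varepsilon$ for $|t|\le1$, and by
induction for all $t$. Thus the flow on $K$ is equicontinuous, and $z$ is
Bohr almost periodic.

Consequently $K$ and $H(y)$ are compact abelian groups, and
$t\mapsto\gamma_z(t)$, $t\mapsto\sigma^ty$ are homomorphisms with dense
images. The map $h:K\to H(y)$ is a continuous epimorphism whose kernel
$K_y$ has order $N$. So $w\mapsto Nw$ factors as $\theta\circ h$ with
$\theta$ continuous.
\end{proof}

\section{Monotone NDS: finiteness of limit fibers and
convergence}\label{S5}

Let $\le_1,\dots,\le_n$ be reflexive and transitive relations on $X$,
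closed in $X\times X$, which relate only points of the same fiber. We
call them \emph{components}, and suppose that their intersection $\le$ is
a partial order. Write $x<_ix'$ if $x\le_ix'$ but not $x'\le_ix$. Write
$x\ll_ix'$ if $x<_ix'$ and $x''\le_ix'$ for all $x''$ in a neighborhood
of $x$ in its fiber.

Besides (C2) we use the following conditions. The labels (C1) and (C4)
are left for the conditions of \cite{CL} on infima and suprema, which we
do not assume.
\begin{enumerate}
\item[(C1$'$)] For every compact $A\subseteq X_y$ and $a\in A$ there is a
continuous nondecreasing path $c:[0,1]\to X_y$ with $c(0)\le A$ and
$c(1)=a$.
\item[(C3)] $x\le x'$ implies $\pi^tx\le\pi^tx'$ for $t\ge0$.
\item[(C5)] If $z\le z'$ in $R$ and $z<_iz'$, then $z\ll_iz'$.
\item[(C6)] If $z\le z'$ in $R$ and $\gamma_z(s_k)<_i\gamma_{z'}(s_k)$
for some sequence $s_k\to-\infty$, then $z\ll_iz'$.
\end{enumerate}

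\begin{remark}\label{rem1}
1. Condition (C1$'$) holds, with $c$ a segment, if $X_y$ is a convex
subset of an ordered Banach space and its compact subsets have lower
bounds in $X_y$.

2. Condition (C5) is automatic if $x\le_ix'$ means
$\lambda_i(x)\le\lambda_i(x')$ for a continuous real function
$\lambda_i$. So for a polyhedral cone with $n$ facets it puts no
restriction on the dynamics.

3. Condition (C6) is a form of the componentwise separation of \cite{JZ}.
\end{remark}

Since the order is closed, (C3) implies that $r$ and all elements of $G$
preserve it. By Theorem~\ref{thS}(iv), $z\le z'$ in $R$ then implies
$\gamma_z(t)\le\gamma_{z'}(t)$ for all $t\in\T$.

\begin{remark}
In this language the comparability theorem of \cite{CL} reads as follows.
Assume (C3), and let $\omega_y(x)$ have an infimum $\alpha$ in $X_y$.
Then $r(\alpha)$ is the infimum in $R$ of this $G$-invariant set. So
$r(\alpha)$ is fixed by $G$, that is, comparable with $y$. If
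$\alpha\in\omega_y(x)$, as under (C4), then $\omega_y(x)=\{\alpha\}$. Our
task is to control the orbits of $G$ which are not fixed points.
\end{remark}

\subsection{The bound $n!$}
We raise a whole orbit of $G$ from below. For each point $a$ of the
target orbit we record the order in which the components of $a$ are
touched, and we show that this order determines $a$. Continuation along
an ordered segment is used in \cite{JZ,CF}. Incomparable sets of
coordinates and counts of maximal chains, as in Sperner's theorem, are
used in \cite{LS,AGLN}.

\begin{lemma}\label{key}
Assume \textup{(C1$'$), (C2), (C3)} and \textup{(C5)}, and let $A$ be an
orbit of $G$.
\begin{enumerate}
\item[(i)] $\#A\le n!$.
\item[(ii)] Suppose that $z<_iz'$ is equivalent to $gz<_igz'$ for all
$z\le z'$ in $R$, all $g\in G$ and all $i$. Then $\#A=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose a path given by (C1$'$) with $r$. We obtain a continuous
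nondecreasing path $c:[0,1]\to R$ with $c(0)\le A$ and $c(1)\in A$. For
$s\in[0,1]$ and $a\in A$ put
\begin{gather*}
O_s:=Gc(s),\qquad L_s(a):=\{w\in O_s:\ w\le a\},\\
J_s(a):=\{i:\ a\le_iw\text{ for some }s'\le s\text{ and }w\in L_{s'}(a)\}.
\end{gather*}
The sets $L_s(a)$ are compact, $L_s(ga)=gL_s(a)$, and $L_0(a)=O_0$. The
sets $J_s(a)\subseteq\{1,\dots,n\}$ increase with $s$.

\emph{Step 1: if $s_k\to s$ and $w_k\in O_{s_k}$, then a subsequence of
$\{w_k\}$ converges to a point of $O_s$.}
Write $w_k=g_kc(s_k)$. Equicontinuity at $c(s)$ gives
$\rho(w_k,g_kc(s))\to0$, and $g_kc(s)$ lies in the compact set $O_s$.

\emph{Step 2: if $a,b\in A$ and $L_s(a)\subseteq L_s(b)$, then
$L_s(a)=L_s(b)$.}
The metric $\sup_{g\in G}\rho(gw,gw')$ on $O_s$ is $G$-invariant, and by
equicontinuity it defines the topology of $O_s$. If $a=gb$, then $g$ is
an isometry of the compact space $L_s(b)$ into itself. Such an isometry
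is onto.

\emph{Step 3: the last level at which two points agree.}
Fix $a\ne b$ in $A$. Then $L_1(a)\ne L_1(b)$, since otherwise
$a\le b\le a$. Let
\[
s_0:=\inf\{s:\ L_s(a)\ne L_s(b)\}.
\]
We claim that
\begin{equation}\label{eq3}
L_s(a)=L_s(b)\qquad\text{for all }s\le s_0.
\end{equation}
Only the case $s=s_0>0$ needs proof. Let $gc(s_0)\le a$. For $s<s_0$ we
have $gc(s)\le gc(s_0)\le a$, hence $gc(s)\le b$. Letting $s\uparrow s_0$
gives $gc(s_0)\le b$. The opposite inclusion follows by symmetry.

\emph{Step 4: neither of $J_{s_0}(a)$, $J_{s_0}(b)$ contains the other.}
By \eqref{eq3} there are $s_k\downarrow s_0$ with
$L_{s_k}(a)\ne L_{s_k}(b)$. By Step 2 there are $w_k\in O_{s_k}$ with
$w_k\le a$ and $w_k\not\le b$. Passing to a subsequence and using Step 1,
we find an index $i$ and a point $w\in O_{s_0}$ such that
\[
w_k\not\le_ib\quad\text{for all }k,\qquad w_k\to w.
\]
Then $w\le a$, so $w\le b$ by \eqref{eq3}. The sequence $w_k$ shows that
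$w\ll_ib$ fails. By (C5) we get $b\le_iw$, and therefore
$i\in J_{s_0}(b)$.

Suppose that also $i\in J_{s_0}(a)$. Then $a\le_iw'$ for some
$w'\in L_{s'}(a)$ with $s'\le s_0$. By \eqref{eq3}, $w'\le b$. Hence
\[
w_k\le_ia\le_iw'\le_ib,
\]
a contradiction. So $J_{s_0}(b)\not\subseteq J_{s_0}(a)$. As $s_0$ is
symmetric in $a$ and $b$, also $J_{s_0}(a)\not\subseteq J_{s_0}(b)$.

\emph{Step 5: conclusion.}
For each $a\in A$ extend the chain $\{J_s(a):0\le s\le1\}$ to a maximal
chain of subsets of $\{1,\dots,n\}$. By Step 4, different points receive
different maximal chains. There are $n!$ maximal chains, which proves
(i).

For $w\le a$, the relation $a\le_iw$ is the negation of $w<_ia$. So under
the hypothesis of (ii) we have $J_s(ga)=J_s(a)$ for all $g$ and $s$. By
Step 4, $A$ cannot contain two points.
\end{proof}

\begin{theorem}[Finiteness]\label{thA}
Let $y$ be Poisson stable, and assume \textup{(C1$'$), (C2), (C3)} and
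\textup{(C5)}. Then for every $x\in X_y$
\[
N:=\#\omega_y(x)\le n!,
\]
and there is a Poisson stable point $z\in\omega_y(x)$ with
$\lim_{t\to+\infty}\rho(\pi^tx,\pi^tz)=0$. Moreover:
\begin{enumerate}
\item[(i)] if $y$ is almost recurrent (respectively, Birkhoff recurrent,
Bohr almost periodic), then so is $z$, and $\omega_x$ has exactly $N$
points over every point of $H(y)$;
\item[(ii)] if $y$ is $\tau$-periodic, then $z$ is $N\tau$-periodic;
\item[(iii)] if $\T=\R$ and $y$ is stationary (respectively,
quasi-periodic with frequencies $\nu_1,\dots,\nu_k$), then $z$ is
stationary (respectively, quasi-periodic with frequencies
$\nu_1/N,\dots,\nu_k/N$).
\end{enumerate}
\end{theorem}

\begin{proof}
Take $z=r(x)$. By Theorem~\ref{thS}, $\omega_x=\omega_z$ and
$\omega_y(x)=Gz$. Lemma~\ref{key}(i) gives $N\le n!$. Statements
(i)--(iii) follow from Propositions~\ref{p1} and~\ref{p2}, the last two
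from the formula $\gamma_z(Nt)=\theta(\sigma^ty)$.
\end{proof}

\subsection{Convergence to comparable motions}

\begin{theorem}[Convergence]\label{thB}
Let $y$ be Poisson stable, and assume \textup{(C1$'$), (C2), (C3)} and
\textup{(C6)}. Then for every $x\in X_y$ the set $\omega_y(x)$ consists
of one point $z$. This point is comparable with $y$, and
$\lim_{t\to+\infty}\rho(\pi^tx,\pi^tz)=0$. If $y$ is almost recurrent,
then $z$ is strongly comparable with $y$.
\end{theorem}

\begin{proof}
Let $z\le z'$ in $R$, and let $gz<_igz'$ for some $g\in G$. Take
$s_k\to-\infty$ as in Theorem~\ref{thS}(iii). We have
$\gamma_z(s_k)\le\gamma_{z'}(s_k)$, and $\le_i$ is closed, so
$\gamma_z(s_k)<_i\gamma_{z'}(s_k)$ for large $k$. By (C6), $z\ll_iz'$.

With $g$ the identity, this implication is (C5). Applied to $(z,z',g)$
and to $(gz,gz',g^{-1})$, it gives the hypothesis of
Lemma~\ref{key}(ii). So all orbits of $G$ are points. It remains to apply
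Theorem~\ref{thS}(ii) and Proposition~\ref{p1}.
\end{proof}

\begin{coro}\label{corB}
Under the hypotheses of Theorem~\ref{thB}, all conclusions of
Theorem~\ref{thA} hold with $N=1$. In addition, if $y$ is Levitan almost
periodic or almost automorphic, then so is $z$.
\end{coro}

\begin{proof}
The addition follows from comparability and Proposition~\ref{p1}(ii).
\end{proof}

\subsection{Examples}

\begin{example}[The bound is attained]\label{ex1}
We use a sequence of generalized Morse type. Let $n\ge2$, $m=n!$ and
$b=2m+1$. List the $n\times n$ permutation matrices as $g_1,\dots,g_m$
with $g_1\ne I$, and put $g_d=I$ for $-m\le d\le0$. Every $t\in\Z$ has a
unique finite expansion $t=\sum_jd_jb^j$ with $|d_j|\le m$. Put
\[
\Phi(t):=g_{d_0}g_{d_1}g_{d_2}\cdots,\qquad
B(t):=\Phi(t+1)\Phi(t)^{-1}.
\]
If $|t|<b^k/2$, then $\Phi(t+lb^k)=\Phi(t)\Phi(l)$ for all $l\in\Z$.
Hence $B(t+lb^k)=B(t)$ if $|t|+1<b^k/2$. So $B(\cdot+t_k)\to B$ whenever
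$t_k\to0$ in the compact group of $b$-adic integers, and $B$ is almost
automorphic.

The equation $u(t+1)=B(t)u(t)$ generates an NDS on $\R^n\times H(B)$
which is monotone for $\R^n_+$ and isometric on fibers. Thus
Theorem~\ref{thA} applies with $y=B$. Let $u\in\R^n$ have distinct
coordinates and $z=(u,B)$. The solution is $\Phi(t)u$, and
$\Phi(db^k)=g_d$ for $1\le d\le m$. Therefore $\omega_y(z)$ contains all
the points $(g_du,B)$, and $N=n!$.

The point $z$ is not Levitan almost periodic. Indeed, for any Bohr almost
periodic point $y'$, compactness gives $k_1<k_2<\cdots$ such that the
differences $t_j=b^{k_{j+1}}-b^{k_j}$ form a sequence in
$\mathfrak N_{y'}$. But $\Phi(t_j)u=g_1u\ne u$. So the two extra classes
in Corollary~\ref{corB} cannot be added to Theorem~\ref{thA}.
\end{example}

We do not know the optimal constant if $y$ is required to be periodic or
Bohr almost periodic.

\begin{example}[The conditions on the order]
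Condition (C1$'$) cannot be replaced by the existence of infima and
suprema. The points $(0,0)$, $(k,k)$ and $(j,k-j)$, $0<j<k$, form a
lattice in the order of $\R^2$. The map which fixes the first two and
permutes the others cyclically is monotone, and it has $N=k-1$.

Condition (C5) cannot be dropped. The system $\zeta'=ia(t)\zeta$, $s'=0$
on $\mathbb C\times\R$, with $a$ real, is isometric and monotone for the
cone $\{|\zeta|\le s\}$. For $a=1$ it has limit fibers which are circles.
If $a$ is Bohr almost periodic with mean zero and unbounded primitive,
then no solution with $\zeta\ne0$ is almost periodic, by Bohr's theorem
on the argument (see \cite{LZ}).
\end{example}

Theorems 5.8 and 5.13 of \cite{CL} assert comparability assuming only
$y\in\omega_y$. Theorems 5.10 and 5.16 there assert strong comparability
assuming only $q\in\omega_q$ for all $q\in H(y)$. The next two scalar
examples satisfy (C1)--(C4) of \cite{CL} and show that these assumptions
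on the base are not sufficient.

\begin{example}[One-sided Poisson stability]
Let $a_j=0$ for $j<0$, and let $a_0a_1a_2\ldots$ contain every finite
word in $\{-1,0,1\}$. Let $\kappa\ge0$ be continuous, supported in
$[0,1]$, with integral $1$. Put $a(t)=\sum_ja_j\kappa(t-j)$ and
$f(t,u)=a(t)-|a(t)|u$. For every equation in the hull, solutions are
bounded on $\R_+$ and distances between them do not increase. Choose
$t_k^\pm$ to be the position of $a_0$ in an occurrence of the word
\[
\underbrace{\pm1\ldots\pm1}_{k}\ \underbrace{0\ldots0}_{k}\ a_0\ldots a_k .
\]
Then $t_k^\pm\to+\infty$ and $f(\cdot+t_k^\pm,\cdot)\to f$, while
$u(t_k^\pm)\to\pm1$ for every solution of \eqref{eq1}. So $f\in\omega_f$,
but no solution is comparable.
\end{example}

\begin{example}[A base which is not almost recurrent]
We start from a function of the type used in \cite{HaS}:
\[
\beta(t)=\sum_{k\ge1}k^{-1}\sin^2(\pi t/2^k).
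\]
Both $\beta'$ and $\beta''$ are bounded. The function $\beta$ is not,
since its mean over $[0,2^m]$ is at least $\frac12\sum_{k\le m}k^{-1}$.
Termwise estimates give
\[
|\beta(t+2^m)-\beta(t)|\le\pi/m,\qquad
|\beta'(t+2^m)-\beta'(t)|\le2^{1-m}\pi .
\]
Put $\Psi(s)=\sin\log(1+s)$, $F=\Psi\circ\beta$ and
$f=F'=\Psi'(\beta)\beta'$. As $\Psi'$ is bounded and Lipschitz on $\R_+$,
the hull $H(f)$ is compact and $\sup_t|f(t\pm2^m)-f(t)|\to0$. The latter
property passes to all elements of $H(f)$, so they are all Poisson
stable. All of them have bounded primitives.

Choose $t_k>0$ with $\log(1+\beta(t_k))=\pi/2+k\pi$. Then
$\beta(t_k+\cdot)\to\infty$ locally uniformly, so $f(t_k+\cdot)\to0$. But
$F(t_k)=(-1)^k$. Hence no solution $F+\mathrm{const}$ of $u'=f(t)$ is
strongly comparable.
\end{example}

\section{Applications}\label{S6}

In each application $f$ is the right-hand side, $f^\tau$ its translate in
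time, and $Y=H(f)$ its hull under translations. The phase space $W$ is a
closed convex subset of an ordered Banach space, and compact subsets of
$W$ have lower bounds in $W$. We call the equation \emph{regular and
monotone} if, for each $g\in H(f)$ and $u\in W$, it has a unique solution
$\varphi(t,u,g)\in W$ on $\T_+$, and $\varphi$ is continuous and
nondecreasing in $u$. Then $\pi^t(u,g)=(\varphi(t,u,g),g^t)$ defines an
NDS on $X=W\times H(f)$ satisfying (C1$'$) and (C3). We take $y=f$.

\smallskip
\textbf{Condition (U).} For each $u\in W$ the set $\varphi(\T_+,u,f)$ is
relatively compact, and for each $\varepsilon>0$ there is $\delta>0$ such
that $\tau\ge0$, $v\in W$ and $\|v-\varphi(\tau,u,f)\|<\delta$ imply
$\|\varphi(t,v,f^\tau)-\varphi(t+\tau,u,f)\|<\varepsilon$ for all
$t\ge0$.

\begin{lemma}\label{lU}
Condition \textup{(U)} implies \textup{(C2)}.
\end{lemma}

\begin{proof}
Conditional precompactness is clear. Let
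$(w,g)=\lim(\varphi(\tau_k,u,f),f^{\tau_k})$ and $\|v-w\|<\delta$. Then
$\|v-\varphi(\tau_k,u,f)\|<\delta$ for large $k$. Applying (U) and
passing to the limit, we get
$\|\varphi(t,v,g)-\varphi(t,w,g)\|\le\varepsilon$ for $t\ge0$.
\end{proof}

\subsection{Ordinary differential and difference equations}
Let $\lambda_1,\dots,\lambda_n$ be linear functionals on $\R^d$ such that
the cone $P=\{u:\lambda_i(u)\ge0\text{ for all }i\}$ is pointed and has
interior points. The main example is $P=\R^n_+$. Let $W=\R^d$ or $W=P$,
ordered by $P$, and give $C(\T\times W,\R^d)$ the compact-open topology.
We consider \eqref{eq1} and
\begin{equation}\label{eq4}
u(t+1)=f(t,u(t)).
\end{equation}

\begin{theorem}\label{thO}
Let \eqref{eq1} or \eqref{eq4} be regular and monotone, let $f$ be
Poisson stable, and assume \textup{(U)}.
\begin{enumerate}
\item[1.] The conclusions of Theorem~\ref{thA} hold for every solution.
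In particular, if $f$ is Bohr almost periodic, every solution is
asymptotic to a Bohr almost periodic solution.
\item[2.] For \eqref{eq1}, if $f$ is also Lipschitz in $u$ on compact
subsets of $\R\times W$, then the conclusions of Theorem~\ref{thB} and
Corollary~\ref{corB} hold for every solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Use the components defined by the $\lambda_i$. Statement 1 follows from
Lemma~\ref{lU} and Remark~\ref{rem1}.

For statement 2 we check (C6). Let $u(t)\le v(t)$ be solutions on $\R$
and $w=v-u$. Fix $i$ and $t$. The cone $P$ is generated by finitely many
vectors $a_j$, so $w(t)=\sum c_ja_j$ with $c_j\ge0$. Let $\tilde w$ be
the sum of the terms with $\lambda_i(a_j)=0$. Then $\tilde w\in P$,
$\lambda_i(\tilde w)=0$ and $|w(t)-\tilde w|\le M\lambda_i(w(t))$, with
$M$ independent of $t$. The function
\[
s\mapsto\lambda_i\bigl(\varphi(s,u(t)+\tilde w,f^t)-\varphi(s,u(t),f^t)\bigr)
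\]
is nonnegative and vanishes at $s=0$. Differentiating there gives
$\lambda_i(f(t,u(t)+\tilde w))\ge\lambda_i(f(t,u(t)))$. By the Lipschitz
condition, on each compact time interval
$\lambda_i(w)'\ge-L\lambda_i(w)$ for some constant $L$. So
$\lambda_i(w(s))>0$ for some $s<0$ implies $\lambda_i(w(0))>0$, which
gives (C6).
\end{proof}

\begin{coro}
Let $F:W\to W$ be continuous and monotone, with all orbits bounded and
Lyapunov stable. Then every orbit converges to a periodic orbit of period
at most $n!$.
\end{coro}

\begin{proof}
The iterates of $F$ are equicontinuous at every point, hence uniformly so
at the points of a compact orbit closure. So (U) holds.
\end{proof}

\begin{example}
Statement 2 fails without the Lipschitz condition. Consider, on a time
interval, the system
\[
u_i'=\kappa(t)(u_j-u_i)^{1/3},\qquad u_k'=0\quad(k\ne i)
\]
in $\R^{n+1}$. Here $\kappa\ge0$ is continuous, vanishes at the ends of
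the interval, and has integral $3/2$. Solutions are unique in forward
time. The solution maps are monotone, fix $0$ and commute with adding
multiples of $(1,\dots,1)$, so they are nonexpansive in the maximum norm.
On $[0,1]^{n+1}$ the effect of the whole interval is to replace $u_i$ by
$u_j$. Three such steps, using $u_{n+1}$ for storage, exchange any two of
the first $n$ coordinates.

Divide each $[t,t+1]$, $t\in\Z$, into $3n$ equal parts. Use them, by a
rule depending only on $B(t)$, to carry out the permutation $B(t)$ of
Example~\ref{ex1}, and put $f=0$ on the unused parts. This gives a
regular monotone equation \eqref{eq1} in $\R^{n+1}$ satisfying (U), with
$f$ Birkhoff recurrent and with $N\ge n!$ for some solution. Thus for
ODEs in $\R^n$ ordered by $\R^n_+$ the optimal constant lies between
$(n-1)!$ and $n!$. For difference equations it equals $n!$.
\end{example}

\subsection{Functional-differential equations with finite delay}
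Let $W=C([-\ell,0],\R^n)$ with the pointwise order, and consider
\begin{equation}\label{eq5}
u'(t)=f(t,u_t).
\end{equation}
As in \cite[\S6.2]{CL}, $f$ is continuous, bounded on bounded sets, and
continuous in $t$ uniformly on bounded subsets of $W$. The hull is taken
for uniform convergence on bounded sets. The function $f$ is
\emph{quasi-monotone} if $\phi\le\psi$ and $\phi_i(0)=\psi_i(0)$ imply
$f_i(t,\phi)\le f_i(t,\psi)$.

\begin{theorem}
Let \eqref{eq5} be regular and monotone, and assume \textup{(U)}. Let $f$
be Poisson stable, quasi-monotone, and Lipschitz in its second argument
on bounded sets. Then the conclusions of Theorem~\ref{thB} and
Corollary~\ref{corB} hold for every solution.
\end{theorem}

\begin{proof}
Let $\phi\le_i\psi$ mean $\phi_i\le\psi_i$. Let $u\le v$ be solutions on
$\R$ and $w=v-u$. For fixed $i$ and $t$, obtain $\psi$ from $v_t$ by
replacing its $i$-th component by $\max\{(u_t)_i,(v_t)_i-w_i(t)\}$. Then
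$u_t\le\psi$, $\psi_i(0)=u_i(t)$ and $\|\psi-v_t\|\le w_i(t)$. Hence
\[
w_i'(t)\ge f_i(t,v_t)-f_i(t,\psi)\ge-Lw_i(t),
\]
with $L$ uniform on compact time intervals. If $u_s<_iv_s$ for some
$s\le-\ell$, then $w_i$ is positive at some time not later than $s$, and
therefore on all of $[-\ell,0]$. So $u_0\ll_iv_0$, and (C6) holds.
\end{proof}

\subsection{Parabolic systems}
Let $D$ be a smooth bounded connected domain, let $\nu_i>0$, and consider
\begin{equation}\label{eq6}
\partial_tu_i=\nu_i\Delta u_i+f_i(t,\xi,u),\qquad \xi\in D,\quad
i=1,\dots,n,
\end{equation}
with Neumann boundary conditions, on $W=C(\overline D,\R^n_+)$. We keep
the setting of \cite[\S6.3]{CL}. The map $t\mapsto f(t,\cdot,\cdot)$ is
continuous into the Banach space of continuous functions with continuous
$u$-derivatives and finite norm $\sup(|f|/(1+|u|)+|\partial_uf|)$. The
hull is taken for locally uniform convergence in $t$. Moreover $f_i\ge0$
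where $u_i=0$, and $\partial f_i/\partial u_j\ge0$ for $i\ne j$. As
recalled there, \eqref{eq6} is then regular and monotone. Irreducibility
is not assumed.

\begin{theorem}
If $f$ is Poisson stable and \textup{(U)} holds, then the conclusions of
Theorem~\ref{thB} and Corollary~\ref{corB} hold for every solution of
\eqref{eq6}.
\end{theorem}

\begin{proof}
Let $\phi\le_i\psi$ mean $\phi_i\le\psi_i$. Let $u\le v$ be solutions on
$\R$, $w=v-u$ and $s<0$. By cooperativity,
$f_i(t,\xi,v)-f_i(t,\xi,u)\ge-Lw_i$ on $[s,0]$ for some $L$. The
variation of constants formula gives
\[
w_i(0)\ge e^{-L|s|}\,e^{|s|\nu_i\Delta}w_i(s).
\]
The Neumann heat semigroup maps nonzero nonnegative functions to
functions which are strictly positive on $\overline D$. So
$u(s)<_iv(s)$ implies $u(0)\ll_iv(0)$, and (C6) holds.
\end{proof}

\end{document}
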